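\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[The Danckwerts boundary conditions for packed reactors]
{The Danckwerts boundary conditions for packed reactors: second-order accuracy uniformly in the P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convection--diffusion--reaction system is studied in a long vessel that consists of $N$ perforated pieces and is crossed by a steady incompressible flow with P\'eclet number $P$. In practice this system is replaced by a one-dimensional dispersion equation with the Danckwerts conditions: a prescribed flux at the inlet and a zero gradient at the outlet. We justify this model, including both boundary conditions, starting from the pore scale. For an arbitrary packing of bounded geometry we construct a dispersion coefficient, independent of the feed and the kinetics, for which the error in the outlet concentration is $\OO(\eps^2)$, $\eps=(1+P)/N$, uniformly in $P>0$. For a periodic packing between arbitrary end pieces, the constant Taylor--Aris--Brenner coefficient gives the same estimate. The classical formula for the variance of the residence time is accurate to the same order, and for Poiseuille flow this order is attained.
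\end{abstract}

\keywords{Danckwerts boundary conditions, Taylor dispersion, perforated domain, asymptotic estimate
\\
\hspace*{9pt} {\it MOS subject classification:} \ 35B27, 35B25, 35K57, 76S05}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Tubular reactors, packed beds, chromatographic columns and soil columns are usually described by the axial dispersion model
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\partial_tU+\partial_s\big(U-\delta\,\partial_sU\big)=f(U), & 0<s<1,
\\[2pt]
U-\delta\,\partial_sU=g(t)\ \ \text{at}\ s=0, \quad & \delta\,\partial_sU=0\ \ \text{at}\ s=1.
\end{array}\right.
\end{equation}
Here $U$ is the concentration, $g$ is the feed, $f$ is the reaction rate and $\delta$ is the dimensionless dispersion coefficient. The boundary conditions go back to Langmuir \cite{Lan} and are named after Danckwerts \cite{Dan}. The coefficient $\delta$ is an effective quantity. It results from the interaction of the flow with diffusion across the streamlines \cite{Tay,Ari,Bre}, it can exceed the molecular value by a factor of order $P^2$, and the interaction needs an entrance length to develop. Hence the averaging that gives the differential equation breaks down exactly where the boundary conditions are imposed. It is an old question whether \eqref{model} nevertheless describes a vessel of finite length, and with what error.

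\paragraph*{{\bf Arguments within the one-dimensional model}}
In \cite{Dan} the inlet condition was obtained from a mass balance, and the outlet condition was chosen on intuitive grounds. The authors of \cite{WW} recovered both conditions for a steady first-order reaction by attaching inert sections to the reactor; see \cite{Pea,Bis} for further arguments and \cite{Cau} for the unsteady case. The outlet condition was disputed in \cite{GD,Gol}. These papers assume that a dispersion equation holds up to the ends of the reactor, so they do not compare \eqref{model} with the transport in the pores.

\paragraph*{{\bf Derivations from the pore scale}}
For parallel flows, entry and exit conditions were derived by formal methods in \cite{Smi,Rob}. Error estimates for Taylor dispersion in a straight two-dimensional channel were proved in \cite{MDD}, and in \cite{CM} with a flux condition at the inlet. For periodic porous media the dispersion equation was justified in the whole space \cite{AR,AMP}. The Dirichlet problem with a large drift in a bounded domain was analysed in \cite{APP}, where the solution decays rapidly and concentrates near the boundary. Asymptotics with boundary layers were constructed for a thin rod in \cite{PPP} and for thin junctions in \cite{MR}; there the P\'eclet number based on the width is of order one. We know of no second-order error estimate for \eqref{model} in a packed vessel with both an inlet and an outlet, even for a periodic packing and a fixed flow rate.

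\smallskip

In this paper we prove such an estimate, uniformly in the flow rate and without periodicity. The only small parameter is $\eps=(1+P)/N$, where $N$ is the number of pieces of unit size in the vessel. Thus one estimate covers the stirred tank $(PN\ll1)$, the intermediate regime $(PN\sim1)$, nearly plug flow $(PN\gg1)$ and Taylor's regime $(1\ll P\ll N)$. The kinetics may be nonlinear and may involve several species.

For an arbitrary packing we construct a function $\delta(s)>0$ for which \eqref{model} gives the outlet concentration, and all Lipschitz averages of the concentration profile, with the error $\OO(\eps^2)$ (Theorems~\ref{T1} and \ref{T2}). For a periodic packing, $\delta$ can be replaced by the classical constant, whatever the end pieces are (Theorem~\ref{T3}). In particular, the formula of \cite{Laa} for the variance of the residence time holds up to $\OO(\eps^2)$. This remainder is sharp: for Poiseuille flow in Taylor's regime the formula gives $2\delta-2\delta^2+o(\delta^2)$, while the true value is $2\delta-6\delta^2+o(\delta^2)$ (Proposition~\ref{Psharp}).

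The construction rests on the mean age of the fluid, a standard tool of residence time theory \cite{Spa,LT}. We use it as a global corrector, in the way harmonic coordinates are used in \cite{OZ}. It contains the layers at both ends and at every change of the packing. These layers are controlled by energy estimates of Saint-Venant type, a technique for which we refer to \cite{OY}.

Section~\ref{S2} states the problem. In Sect.~\ref{S3} we construct $\delta$ and compare the stationary problems. The estimates for the nonlinear problem are proved in Sect.~\ref{S4}. Periodic packings and the sharpness example are the subject of Sect.~\ref{S5}, and Sect.~\ref{S6} comments on the scope of the results.

\section{The problem statement}\label{S2}

Let the pore space $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain in the slab $a_0<x_1<a_N$. Numbers $a_0<a_1<\dots<a_N$ divide it into the pieces
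$$
Y_k:=\Omega\cap\{a_{k-1}<x_1<a_k\},\qquad k=1,\dots,N .
$$
The inlet $\Gamma_-$ and the outlet $\Gamma_+$ are parts of $\partial\Omega$ in the planes $x_1=a_0$ and $x_1=a_N$. The velocity $b\in L^\infty(\Omega;\mathbb R^d)$ is solenoidal and tangent to the rest of the boundary. It carries a unit flux that enters through $\Gamma_-$ and leaves through $\Gamma_+$. This means that
\begin{equation}\label{div}
\int b\cdot\nabla v=\int v\,d\mu_+-\int v\,d\mu_-\qquad\forall\,v\in W^{1,1}(\Omega),
\end{equation}
where $\mu_\pm=|b\cdot n|\,dS$ are probability measures on $\Gamma_\pm$ and $n$ is the outward normal. Integrals with no indication of a domain or a measure are taken over $\Omega$. We write $\|v\|_k$ for the norm in $L^2(Y_k)$ and $\bar v_k$ for the mean over $Y_k$.

The geometry is assumed to be bounded by a constant $M\ge1$. Namely, $|b|\le M$, $M^{-1}\le|Y_k|\le M$, the cross-sections $\Omega\cap\{x_1=\mathrm{const}\}$ have area at most $M$, and all $v\in H^1(\Omega)$ satisfy
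\begin{equation}\label{poin}
\begin{aligned}
&\|v-\bar v_k\|_k\le M\|\nabla v\|_k, &&|\bar v_{k+1}-\bar v_k|\le M\big(\|\nabla v\|_k+\|\nabla v\|_{k+1}\big),
\\
&\|v-\bar v_1\|_{L^2(\mu_-)}\le M\|\nabla v\|_1, &&\|v-\bar v_N\|_{L^2(\mu_+)}\le M\|\nabla v\|_N .
\end{aligned}
\end{equation}
For example, \eqref{poin} holds with $M$ independent of $N$ if the vessel is assembled, in any order, from finitely many types of Lipschitz domains with matching faces.

Put $h:=|\Omega|^{-1}$. When time is measured in units of the mean residence time, the vector of concentrations $u$ solves the problem
\begin{equation}\label{micro}
\left\{
\begin{array}{rcll}
h\,\partial_tu+b\cdot\nabla u-P^{-1}\Delta u&=&h\,f(u) & \text{in}\ \Omega,
\\[2pt]
(u\,b-P^{-1}\nabla u)\cdot n&=&g(t)\,b\cdot n & \text{on}\ \Gamma_-,
\\[2pt]
\partial_nu&=&0 & \text{on}\ \partial\Omega\setminus\Gamma_- ,
\end{array}\right.
\end{equation}
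where $P>0$ is the P\'eclet number based on the molecular diffusivity. The vessel is closed: matter is brought in by the feed and carried out by the flow, and it does not diffuse out through the ports. We assume that $f\in C^\infty(\mathbb R^m;\mathbb R^m)$ is globally Lipschitz with $f(0)=0$, that $g\in C^\infty(\mathbb R;\mathbb R^m)$, and that $g$, $u$ and $U$ vanish for $t\le0$.

The axial variable in \eqref{model} is the fraction of the pore volume:
$$
z(x):=\big|\{x'\in\Omega\colon x_1'<x_1\}\big|,\qquad s:=hz\in[0,1].
$$
Then $|\nabla z|\le M$, and $s$ maps the measure $h\,dx$ to the Lebesgue measure on $[0,1]$. The piece $Y_k$ corresponds to an interval $I_k$ of length $h|Y_k|$. Functions of $s$ are also regarded as functions on $\Omega$, and a prime means $d/ds$. We set
$$
\langle u,v\rangle:=h\int uv,\qquad \|u\|^2:=\langle u,u\rangle,\qquad \|r\|_{\Lip}:=\|r\|_{L^\infty(0,1)}+\|r'\|_{L^\infty(0,1)} .
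$$
Our aim is to choose $\delta$ and to estimate the difference between $u(t,x)$ and $U(t,s(x))$ in terms of
$$
\eps:=\frac{1+P}{N}.
$$
The quantity of most interest is the outlet concentration $\int u\,d\mu_+$.

\begin{remark}
The constants $C$, $c>0$ and those implied by $\lesssim$, $\asymp$ and $\OO$ depend only on $M$, unless stated otherwise. Throughout, $\eps\le\eps_0$ with a sufficiently small $\eps_0=\eps_0(M)$. Note that $h\asymp N^{-1}$.
\end{remark}

\begin{remark}
Each species may have its own P\'eclet number. It then has its own coefficient $\delta$, the linear operators below act componentwise, and $\eps$ is computed from the largest $P$. The proofs are the same.
\end{remark}

\section{Construction of the dispersion coefficient}\label{S3}

\subsection{The stationary problems}

Let $\Pi v$ be the mean of $v$ over the cross-section, so that $\langle v,\lambda\rangle=\int_0^1\lambda\,\Pi v\,ds$ for $\lambda=\lambda(s)$. Taking $v=\lambda(s)$ in \eqref{div}, we get
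\begin{equation}\label{unit}
\Pi(b\cdot\nabla z)=1 .
\end{equation}
The following consequence of \eqref{poin} is used repeatedly: if $\Pi\sigma=0$ on $I_k$, then
\begin{equation}\label{zero}
\Big|\int_{Y_k}\lambda(s)\,\sigma v\Big|\le M\sup_{I_k}|\lambda|\ \|\sigma\|_k\|\nabla v\|_k .
\end{equation}
A functional $R$ on $H^1(\Omega)$ is said to have the \emph{majorant} $(m_k)$ if $|R(v)|\le\sum_km_k\|\nabla v\|_k$ for all $v$.

The bilinear form of problem \eqref{micro} is
\begin{align*}
B(u,v)&:=P^{-1}\!\int\nabla u\cdot\nabla v+\int(b\cdot\nabla u)v+\int uv\,d\mu_-
\\
&\phantom{:}=P^{-1}\!\int\nabla u\cdot\nabla v-\int u\,b\cdot\nabla v+\int uv\,d\mu_+ .
\end{align*}
For a Lipschitz weight $\rho$ and $\mu:=\mu_-+\mu_+$ we have
\begin{equation}\label{energy}
B(v,\rho v)=P^{-1}\!\int\rho|\nabla v|^2+\frac12\int\rho v^2d\mu+\int\Big(P^{-1}v\nabla v-\frac12v^2b\Big)\cdot\nabla\rho .
\end{equation}
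In particular, $B$ is coercive. Define $K$ and its adjoint $K^*$ on $L^2(\Omega)$ by
$$
B(KG,v)=\langle G,v\rangle=B(v,K^*G)\qquad\forall\,v\in H^1(\Omega).
$$
Reversing the flow and the numbering of the pieces preserves our assumptions, replaces $s$ by $1-s$ and interchanges $K$ and $K^*$. Hence every estimate for $K$ has a counterpart for $K^*$.

Let $\delta(s)$ be measurable and lie between two positive numbers, and put $\Phi(s,\tau):=\exp\big(-\big|\int_s^\tau\delta^{-1}\big|\big)$. The corresponding operators for \eqref{model} are
$$
K_\delta r=\int_0^sr\,d\tau+\int_s^1\Phi(s,\tau)r(\tau)\,d\tau,\qquad
K^*_\delta\varphi=\int_s^1\varphi\,d\tau+\int_0^s\Phi(s,\tau)\varphi(\tau)\,d\tau .
$$
Indeed, with the notation $F(s):=\int_0^sr\,d\tau$, which we keep throughout, the function $w=K_\delta r$ satisfies $w-\delta w'=F$ and $w(1)=F(1)$.

\begin{definition}
The coefficient $\delta$ is called consistent if
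\begin{gather}
\int_0^1\Phi(s,\tau)\,d\tau\lesssim\delta(s)\quad\text{for a.e.}\ s,\label{C1}
\\
\big|\langle Kr-K_\delta r,\varphi\rangle\big|\lesssim\eps^2\,\|r\|_{\Lip}\|\varphi\|_{\Lip}\quad\text{for all Lipschitz}\ r(s),\ \varphi(s).\label{C2}
\end{gather}
\end{definition}

By \eqref{C1}, the operators $K_\delta$ and $K_\delta^*$ map $L^\infty(0,1)$ to $\Lip$ with norms $\OO(1)$. When checking \eqref{C2} we always assume $\|r\|_{\Lip},\|\varphi\|_{\Lip}\le1$ and write $u^*:=K^*\varphi$.

Let $u=Kr$ and $y:=u-F$. Then
\begin{equation}\label{eqy}
B(y,v)=h\int r\big((1-b\cdot\nabla z)v-P^{-1}\nabla z\cdot\nabla v\big).
\end{equation}
Testing the equation for $u$ with functions of $s$, we obtain the mass balance
\begin{equation}\label{flux}
\int y\,d\mu_+=0,\qquad\Pi\big(y\,b\cdot\nabla z-P^{-1}\nabla u\cdot\nabla z\big)=0 .
\end{equation}
These two relations also hold for $u=KG$, $G\in L^2(\Omega)$, with $r=\Pi G$.

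The function $A:=K1$ is the mean age of the fluid. We use $X:=A-s$ as a corrector and approximate $Kr$ by $F+Xq$. The next lemma gives the error exactly.

\begin{lemma}\label{Lres}
Let $\xi(s)$ and $q(s)$ be Lipschitz functions with $q-\xi q'=r$. Put
$$
E:=X-\xi,\qquad\sigma:=\xi+E\,b\cdot\nabla z-P^{-1}\nabla A\cdot\nabla z .
$$
Then $\Pi\sigma=0$ and
\begin{equation}\label{res}
\langle Kr,\varphi\rangle=\langle F+\xi q,\varphi\rangle+\langle E,q\varphi\rangle-\big\langle q',\ \sigma u^*+P^{-1}E\,\nabla z\cdot\nabla u^*\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The equality $\Pi\sigma=0$ follows from \eqref{unit} and \eqref{flux} with $r=1$. For $W=F+Xq$ we have $\nabla W=q\nabla A+hEq'\nabla z$, and $W=Aq$ on $\Gamma_-$. Since $B(A,qv)=\langle q,v\rangle$, this gives
$$
B(W,v)-\langle r,v\rangle=\big\langle q',\ \sigma v+P^{-1}E\,\nabla z\cdot\nabla v\big\rangle .
$$
For $v=u^*$ the left-hand side equals $\langle W-Kr,\varphi\rangle$.
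\end{proof}

We treat separately slow flows, $P\le P_0$, and fast flows, $P\ge P_0$. The number $P_0=P_0(M)\le1$ is fixed in the next subsection.

\subsection{Slow flows}

Here $\eps\asymp h$. We begin with the decay of harmonic layers.

\begin{lemma}\label{LSV}
If $v\mapsto\int\nabla w\cdot\nabla v$ has the majorant $(m_k)$, then $\|\nabla w\|_k\lesssim\sum_ie^{-c|k-i|}m_i$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the functional equals $\int\mathbf f\cdot\nabla v$ with $\|\mathbf f\|_k\le m_k$. By linearity we may assume that $\mathbf f$ is supported in one piece $Y_i$. Then $\int|\nabla w|^2\le m_i^2$. Let $\lambda_k(s)$ be the continuous function that is linear on $I_k$, equals $0$ to the left of $I_k$ and equals $1$ to the right of it. For $k>i$ take $v=\lambda_k(w-\bar w_k)$. With $T_k:=\sum_{l>k}\|\nabla w\|_l^2$ we get $T_k\le C\|\nabla w\|_k^2=C(T_{k-1}-T_k)$, so $T_k$ decays geometrically. The case $k<i$ is symmetric.
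\end{proof}

Define $H$, up to a constant, by $\int\nabla H\cdot\nabla v=\int b\cdot\nabla v$ for all $v\in H^1(\Omega)$. By \eqref{unit} and Lemma~\ref{LSV},
\begin{equation}\label{H}
\Pi(\nabla H\cdot\nabla z)=1,\qquad\|\nabla H\|_k\asymp1 .
\end{equation}
For $l>k$ take the test function that equals $\bar H_k+\lambda_k(H-\bar H_k)$ on $Y_1,\dots,Y_k$, equals $H+\lambda_l(\bar H_l-H)$ on $Y_l,\dots,Y_N$, and equals $H$ in between. By \eqref{div} and \eqref{H}, $\bar H_l-\bar H_k\ge c(l-k)-C$. So there is an integer $L=L(M)$ with
\begin{equation}\label{mono}
\bar H_l-\bar H_k\ge1\quad\text{for}\quad l-k\ge L .
\end{equation}

\begin{lemma}\label{Lslow}
Let $P\le P_0$ with $P_0$ small enough, $|r|\le1$, $u=Kr$ and $y=u-F$. Then
\begin{gather*}
\|\nabla u\|_k\lesssim h,\qquad|\bar y_k|\lesssim h\min\{P^{-1},N+1-k\},
\\
\|\nabla u-P\bar y_k\nabla H\|_i\lesssim Ph\,(1+|i-k|).
\end{gather*}
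\end{lemma}

\begin{proof}
Let $\mathsf g:=h+\max_k\|\nabla u\|_k$ and $\mathsf y:=\max_k|\bar y_k|$. By \eqref{flux} and \eqref{poin}, $\|y\|_{L^2(\mu_+)}+|\bar y_N|\lesssim\mathsf g$. Identity \eqref{eqy} can be written as
$$
\frac1P\int\nabla(u-P\bar y_kH)\cdot\nabla v=\int(y-\bar y_k)\,b\cdot\nabla v-\int y\,(v-\bar v_N)\,d\mu_++h\int r(1-b\cdot\nabla z)v .
$$
The right-hand side has the majorant $m_i=C\mathsf g(1+|i-k|)$. Lemma~\ref{LSV} gives
\begin{equation}\label{loc}
\|\nabla u-P\bar y_k\nabla H\|_i\lesssim P\mathsf g\,(1+|i-k|).
\end{equation}
For small $P$ this implies $\mathsf g\lesssim h+P\mathsf y$.

Replacing $r$ by $-r$ if necessary, choose $k$ with $\bar y_k=\mathsf y$. If $k+L\le N$, then \eqref{mono} and \eqref{loc} yield $0\ge\bar y_{k+L}-\bar y_k\ge P\mathsf y-C(h+P\mathsf g)$. If $k+L>N$, then $\mathsf y\lesssim\mathsf g$. In both cases $P\mathsf y\lesssim h+P^2\mathsf y$. Hence $P\mathsf y\lesssim h$ and $\mathsf g\lesssim h$ for small $P$. Finally, $|\bar y_k|\lesssim(N+1-k)\mathsf g$ by \eqref{poin}.
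\end{proof}

For the reversed flow and $y^*:=u^*-\int_s^1\varphi\,d\tau$ the lemma gives
\begin{equation}\label{adj}
\|\nabla u^*\|_k\lesssim h,\qquad|\bar y^*_k|\lesssim h\min\{P^{-1},k\},\qquad\|\nabla u^*+P\bar y^*_k\nabla H\|_k\lesssim Ph .
\end{equation}

We now choose $\delta$ so that the model reproduces a smoothed profile of the mean age. Let $\bar A(s)$ be the step function equal to $\bar A_k$ on $I_k$, let $\ell:=M(L+1)h$, and put
$$
\hat A(s):=\frac1{2\ell}\int_{s-\ell}^{s+\ell}\bar A\,d\tau,\qquad\hat X(s):=\hat A(s)-s,\qquad s\in[\ell,1-\ell].
$$
Lemma~\ref{Lslow} with $r=1$ and \eqref{mono} show that $\hat X=\bar X_k+\OO(h)$ on $I_k$ and
$$
\hat A'=\alpha(s)\,\frac Ph\,\hat X+\OO(P),\qquad\alpha(s)\asymp1 .
$$
Fix $C_1$ so large that $|\hat X(1-\ell)|\le C_1h$ and that $\hat A'\asymp P\hat X/h$ wherever $\hat X\ge C_1h$. Then decrease $P_0$ so that $\hat X'\le-\frac12$ wherever $\hat X\le2C_1h$. When $s$ decreases from $1-\ell$, the function $\hat X$ reaches the level $C_1h$ within a distance $\OO(h)$ and never falls below it again. Thus $\hat X\ge C_1h$ on an interval $J=[\ell,s_+]$ with $\ell\le1-s_+\lesssim h$. Define
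\begin{equation}\label{dslow}
\delta:=\hat X/\hat A'\ \ \text{on}\ J,\qquad\delta:=h/P\ \ \text{on}\ [0,1]\setminus J .
\end{equation}
Then $\delta\asymp h/P$, and \eqref{C1} holds. Set
\begin{equation}\label{xi}
\xi(s):=\int_s^1\Phi(s,\tau)\,d\tau\asymp\min\{h/P,\,1-s\},\qquad E:=X-\xi .
\end{equation}
We have $1+\xi'=\xi/\delta$, so $|\xi'|\lesssim1$.

\begin{lemma}\label{LE}
For all $k$, $\|E\|_k\lesssim h$. If $\lambda$ is locally Lipschitz on $[0,1)$, $|\lambda|\lesssim1$ and $|\lambda'|\lesssim h/(P\xi)$, then $|\langle E,\lambda\rangle|\lesssim h^2$.
\end{lemma}

\begin{proof}
Since $\int A\,d\mu_+=1$ and $\|\nabla A\|_k\lesssim Ph$ for $N-k\lesssim1$, we have $\hat A(s_+)=1+\OO(Ph)$. Also $s_++\xi(s_+)=1+\OO(Ph)$, because $1+\xi'\lesssim P$ on $[s_+,1]$. On $J$ we have $(\xi-\hat X)'=(\xi-\hat X)/\delta$. Therefore
\begin{equation}\label{match}
|\xi-\hat X|\lesssim Ph\,\Phi(s,s_+)\ \ \text{on}\ J,\qquad\int_J|\xi-\hat X|\,ds\lesssim h^2 .
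\end{equation}
The complement of $J$ has length $\OO(h)$, $|\xi'|\lesssim1$ and $\|\nabla X\|_k\lesssim h$. Hence $\|E\|_k\lesssim h$ for all $k$, and the complement of $J$ contributes $\OO(h^2)$ to $\langle E,\lambda\rangle$.

On $J$ write $\Pi E=(\Pi A-\bar A)+(\bar A-\hat A)+(\hat X-\xi)$. If $s\in J$ is within $\OO(h)$ of $I_k$, then $\xi(s)\gtrsim h$, and so $\|\nabla A\|_k\lesssim P(|\bar X_k|+h)\lesssim P\xi(s)$. The first term has zero mean on each $I_k$. An interval $I_k\subset J$ thus contributes $\OO\big(h\|\nabla A\|_k\operatorname{osc}_{I_k}\lambda\big)=\OO(h^3)$, and the two incomplete intervals contribute $\OO(h^2)$. The second term is the derivative of
$$
\Xi(s):=\frac1{2\ell}\int_{-\ell}^{\ell}\Big(\int_{s+\tau}^s\bar A(\tau')\,d\tau'\Big)d\tau .
$$
This expression vanishes for constant $\bar A$, so $|\Xi|\lesssim hP\xi\lesssim h^2$. Integration by parts gives $\int_J\lambda\,\Xi'\,ds=\OO(h^2)$. The third term is covered by \eqref{match}.
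\end{proof}

\begin{proposition}\label{Pslow}
For $P\le P_0$ the coefficient \eqref{dslow} is consistent.
\end{proposition}

\begin{proof}
{\bf 1.} Put $q(s):=\xi(s)^{-1}\int_s^1\Phi(s,\tau)r(\tau)\,d\tau$. Then $K_\delta r=F+\xi q$ and $q-\xi q'=r$. By \eqref{xi},
$$
|q-r|\le\xi^{-1}\int_s^1(\tau-s)\Phi(s,\tau)\,d\tau\lesssim\xi .
$$
Hence $|q'|\lesssim1$, and $\xi q''=q'-r'-\xi'q'=\OO(1)$. We apply Lemma~\ref{Lres} to these $\xi$ and $q$.

{\bf 2.} Write $v^\circ:=v-\Pi v$ and note that $\|v^\circ\|_k\le M\|\nabla v\|_k$. Since $\Pi\sigma=0$, we may replace $\sigma u^*$ by $\sigma(u^*)^\circ$ in \eqref{res}. Lemmas~\ref{Lslow}, \ref{LE} and \eqref{adj} give the following relations on $Y_k$, with remainders measured in $L^2(Y_k)$:
\begin{align*}
\sigma&=\bar X_k(1-\nabla H\cdot\nabla z)+\OO(h), & (u^*)^\circ&=-P\bar y_k^*H^\circ+\OO(Ph),
\\
P^{-1}\nabla z\cdot\nabla u^*&=-\bar y_k^*\,\nabla H\cdot\nabla z+\OO(h), & E&=P\bar X_kH^\circ+\Pi E+\OO(Ph).
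\end{align*}
The functions in the left column are $\OO(h/P)$, and those in the right column are $\OO(h)$. When we multiply within each row and add, the terms with $H^\circ\,\nabla H\cdot\nabla z$ cancel:
$$
\sigma(u^*)^\circ+P^{-1}E\,\nabla z\cdot\nabla u^*=-P\bar y_k^*\bar X_kH^\circ-\bar y_k^*(\Pi E)\,\nabla H\cdot\nabla z+\OO(h^2)\quad\text{in}\ L^1(Y_k).
$$
By \eqref{H}, the explicit terms on the right have the cross-sectional mean $-\bar y_k^*\,\Pi E$.

{\bf 3.} Let $\hat y(s)$ be the piecewise linear function with the values $\bar y_k^*$ at the midpoints of the $I_k$, extended by constants near the ends. Then $|\hat y'|\lesssim1$ and $|\hat y|\lesssim\min\{h/P,1\}$. Formula \eqref{res} becomes
$$
\langle Kr-K_\delta r,\varphi\rangle=\langle E,\ q\varphi+q'\hat y\rangle+\OO(h^2).
$$
By step 1, Lemma~\ref{LE} applies to $\lambda=q\varphi+q'\hat y$. This proves \eqref{C2}.
\end{proof}

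\subsection{Fast flows}

Now $P\ge P_0$, so that $\eps\asymp Ph$. A layer may extend over about $P$ pieces.

\begin{lemma}\label{Lfast}
Let $|r|\le1$, $u=Kr$ and $y=u-F$. Then $\int y^2d\mu\lesssim\eps^2$, and for every set $\mathcal I$ of consecutive indices
$$
\sum_{k\in\mathcal I}\big(\|y\|_k^2+\|\nabla u\|_k^2\big)\lesssim(P+\#\mathcal I)\,\eps^2 .
$$
In particular, $\|y\|+\|\nabla u\|\lesssim\eps$.
\end{lemma}

\begin{proof}
Integrating the second relation in \eqref{flux} over $Y_k$ and using \eqref{unit}, we get $\|y\|_k\lesssim\|\nabla y\|_k+h$. Take $v=\rho y$ in \eqref{eqy}, where $\rho=\exp(-\gamma|z-z_0|/P)$, $0<\gamma\le1$. The weight changes by a bounded factor on each piece, and $|\nabla\rho|\lesssim\gamma\rho/P$. The right-hand side of \eqref{eqy} has the majorant $Ch$. With $S:=\sum_k\bar\rho_k\|\nabla y\|_k^2$, identity \eqref{energy} gives
$$
S+P\int\rho y^2d\mu\lesssim\gamma\Big(S+h^2\sum_k\bar\rho_k\Big)+Ph\sum_k\bar\rho_k\big(\|\nabla y\|_k+h\big).
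$$
Fix a small $\gamma$. By Young's inequality the left-hand side is $\OO\big(P^2h^2\sum_k\bar\rho_k\big)=\OO(P\eps^2)$. As $z_0$ is arbitrary, the lemma follows.
\end{proof}

Take $\xi=0$ and $q=r$ in Lemma~\ref{Lres}. By \eqref{zero}, the last term of \eqref{res} is bounded by $C(\|X\|+\|\nabla A\|)\|\nabla u^*\|$. Hence
\begin{equation}\label{fast1}
\langle Kr,\varphi\rangle=\langle F,\varphi\rangle+\langle X,r\varphi\rangle+\OO(\eps^2).
\end{equation}
We need to replace $X$ by a positive function of $s$. Put $r=1$ and $v=\lambda(s)X$ in \eqref{eqy}, and use \eqref{energy} and \eqref{flux}. The result is
$$
\langle X,\lambda\rangle=\frac1P\int\lambda|\nabla A|^2+\frac12\int\lambda X^2d\mu+\Big\langle\lambda',\ \frac XP\,\nabla A\cdot\nabla z-\frac{X^2}2\,b\cdot\nabla z\Big\rangle .
$$
Let $\nu:=(hP)^{-1}\Pi|\nabla A|^2$. By Lemma~\ref{Lfast}, for every interval $I\subset[0,1]$,
\begin{equation}\label{fast2}
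\langle X-\nu,\lambda\rangle=\OO(\eps^2)\|\lambda\|_{\Lip},\qquad\int_I\nu\,ds\lesssim\eps(\eps+|I|).
\end{equation}
For $\Lambda\ge1$ define
\begin{equation}\label{dfast}
\xi(s):=\frac1{2\Lambda\eps}\int_0^1e^{-|s-\tau|/(\Lambda\eps)}\nu(\tau)\,d\tau,\qquad\delta:=\frac{\xi}{1+\xi'} .
\end{equation}
The function $A$ is not constant, so $\xi>0$. By \eqref{fast2}, $\xi\le C\eps$ with $C$ independent of $\Lambda$. Since $|\xi'|\le\xi/(\Lambda\eps)$, we can fix $\Lambda=\Lambda(M)$ so that $|\xi'|\le\frac14$. Then $0<\delta\lesssim\eps$.

\begin{proposition}\label{Pfast}
For $P\ge P_0$ the coefficient \eqref{dfast} is consistent.
\end{proposition}

\begin{proof}
The functions $\xi_+=\int_s^1\Phi\,d\tau$ and $\xi_-=\int_0^s\Phi\,d\tau$ satisfy $\xi_\pm\mp\delta\xi_\pm'=\delta$ and $\xi_+(1)=\xi_-(0)=0$. On the other hand, $\xi-\delta\xi'=\delta$ and $2(\xi+\delta\xi')=2\delta(1+2\xi')\ge\delta$. By comparison, $\xi_++\xi_-\le3\xi\le4\delta$, which is \eqref{C1}.

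Let $\|\lambda\|_{\Lip}\le1$. The smoothing used in \eqref{dfast} changes $\lambda$ by at most $C(\eps+e^{-cs/\eps}+e^{-c(1-s)/\eps})$. The kernel is symmetric, so \eqref{fast2} gives $\langle\xi-\nu,\lambda\rangle=\OO(\eps^2)$. Together with \eqref{fast1} this yields
$$
\langle Kr,\varphi\rangle=\langle F+\xi r,\varphi\rangle+\OO(\eps^2).
$$
Finally, $\psi:=K_\delta r-F-\xi r$ solves $\psi-\delta\psi'=\delta\xi r'$ with $\psi(1)=\OO(\eps)$. Thus $\psi(s)=\psi(1)\Phi(s,1)+\int_s^1\Phi(s,\tau)(\xi r')(\tau)\,d\tau$, and $\|\psi\|_{L^1}\lesssim\eps^2$.
\end{proof}

\section{Justification and the main results}\label{S4}

\begin{lemma}\label{LL2}
If $\delta$ is consistent, then $\|Kr-K_\delta r\|+\|K^*r-K^*_\delta r\|\lesssim\eps\|r\|_{\Lip}$.
\end{lemma}

\begin{proof}
Let $\|r\|_{\Lip}\le1$. In the norm $\|\cdot\|$, the function $Kr$ is within $\OO(\eps)$ of a function of $s$ with Lipschitz norm $\OO(1)$. For fast flows this function is $F$ (Lemma~\ref{Lfast}). For slow flows it is the interpolant of the means over the pieces (Lemma~\ref{Lslow}). By \eqref{C1} there is therefore $\lambda(s)$ with $\|\lambda\|_{\Lip}\lesssim1$ and $\|Kr-K_\delta r-\lambda\|\lesssim\eps$. Estimate \eqref{C2} with $\varphi=\lambda$ gives $\|\lambda\|^2\lesssim\eps^2+\eps\|\lambda\|$, whence $\|\lambda\|\lesssim\eps$. The same argument applies to the adjoint operators.
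\end{proof}

\begin{theorem}\label{T1}
Let the assumptions of Sect.~\ref{S2} hold and $\eps\le\eps_0(M)$. There is a function $\delta(s)$, determined by $\Omega$, $b$ and $P$, with $0<\delta\lesssim(1+P)^2/(PN)$ and the following property. For all $f$, $g$ and $T>0$, the solutions of \eqref{micro} and \eqref{model} satisfy
\begin{gather}
\Big|\int u(t)\,d\mu_+-U(t,1)\Big|\le C\eps^2,\label{M1}
\\
\big|\langle u(t)-U(t),\varphi\rangle\big|\le C\eps^2\|\varphi\|_{\Lip},\qquad\|u(t)-U(t)\|\le C\eps\label{M2}
\end{gather}
for $t\le T$ and all Lipschitz $\varphi(s)$. The constant $C$ depends only on $M$, $T$, $f$ and $g$. These estimates hold for every consistent coefficient $\delta$.
\end{theorem}

\begin{proof}
In view of Propositions~\ref{Pslow} and \ref{Pfast}, only the last assertion needs proof. Constants may now depend on $T$, $f$ and $g$. For a normed space $\mathcal B$ we write $v=\OO_{\mathcal B}(\kappa)$ if $\sup_{t\le T}\|\partial_t^jv\|_{\mathcal B}\le C_j\kappa$ for every $j\ge0$. Lebesgue norms on $\Omega$ refer to the measure $h\,dx$, and $\Lip^*$ is the dual of $\Lip$. All functions of $t$ below vanish for $t\le0$.

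{\bf 1.} For $v\in H^1(\Omega)$ and $v_1=(v-1)_+$ we have
$$
B(v,v_1)=B(v_1,v_1)+\int v_1\,d\mu_-\ge0,\qquad B(v_1,v)=B(v_1,v_1)+\int v_1\,d\mu_+\ge0 .
$$
Hence the semigroup generated by $-K^{-1}$ is a contraction in $L^1$, $L^2$ and $L^\infty$ (see \cite[Chapt.~2]{Ouh}). The same holds for $-K_\delta^{-1}$, whose form is $\int_0^1(\delta w'v'+w'v)\,ds+w(0)v(0)$. We have
$$
(\partial_t+K^{-1})(u-g)=f(u)-\partial_tg,\qquad(\partial_t+K_\delta^{-1})(U-g)=f(U)-\partial_tg .
$$
The data are smooth and vanish for $t\le0$, so these equations can be differentiated in $t$ any number of times. Duhamel's formula and Gronwall's lemma give $u,U=\OO_{L^\infty}(1)$. Put $r:=f(U)-\partial_tU$. Then
\begin{equation}\label{fix}
u=g+K\big(f(u)-\partial_tu\big),\qquad U=g+K_\delta r ,
\end{equation}
and \eqref{C1} shows that $U,r=\OO_{\Lip}(1)$.

{\bf 2.} Let $\omega:=u-U$, $\psi:=Kr-K_\delta r$ and $G:=f(u)-f(U)-\partial_t\omega$. By Lemma~\ref{LL2}, $\psi=\OO_{L^2}(\eps)$, and by \eqref{fix},
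$$
\omega=\psi+KG .
$$
Write $f(u)-f(U)=\mathsf a\,\omega$, where $\mathsf a=\int_0^1Df(U+\tau\omega)\,d\tau=\OO_{L^\infty}(1)$. Then
$$
(\partial_t+K^{-1})(\omega-\psi)=\mathsf a(\omega-\psi)+\mathsf a\psi-\partial_t\psi .
$$
Applying Gronwall's lemma to this equation and to its time derivatives, we get $\omega,G=\OO_{L^2}(\eps)$. This proves the second estimate in \eqref{M2}. By Taylor's formula,
$$
Q:=f(u)-f(U)-Df(U)\,\omega=\OO_{L^1}(\eps^2).
$$

{\bf 3.} Introduce the operator $\mathcal T:=K_\delta\big(Df(U)-\partial_t\big)$ and put $\vartheta:=\Pi\omega-\mathcal T\Pi\omega$. Then
$$
\langle\vartheta,\varphi\rangle=\langle\psi,\varphi\rangle+\langle G,K^*\varphi-K^*_\delta\varphi\rangle+\langle Q,K_\delta^*\varphi\rangle .
$$
By \eqref{C2}, Lemma~\ref{LL2} and step 2, $\vartheta=\OO_{\Lip^*}(\eps^2)$. Since $K_\delta^*$ maps $L^\infty$ to $\Lip$ and $Df(U)=\OO_{\Lip}(1)$, duality gives $\mathcal T\vartheta=\OO_{L^1}(\eps^2)$. The function $\phi:=\Pi\omega-\vartheta-\mathcal T\vartheta$ satisfies $\phi=\mathcal T(\phi+\mathcal T\vartheta)$, that is,
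\begin{equation}\label{last}
(\partial_t+K_\delta^{-1})\phi=Df(U)\,\phi+\OO_{L^1}(\eps^2).
\end{equation}
The contraction property in $L^1$ and Gronwall's lemma give $\phi=\OO_{L^1}(\eps^2)$. Hence $\Pi\omega=\OO_{\Lip^*}(\eps^2)$, which contains the first estimate in \eqref{M2}.

{\bf 4.} By \eqref{flux} and \eqref{fix},
$$
\int u\,d\mu_+-U(t,1)=\langle G,1\rangle=\int_0^1\big(Df(U)-\partial_t\big)\Pi\omega\,ds+\langle Q,1\rangle .
$$
By steps 2 and 3 the right-hand side is $\OO(\eps^2)$.
\end{proof}

The original setting of \cite{Dan,WW} is a steady reactor. It is covered by the next statement.

\begin{theorem}\label{T2}
Let $m=1$, let $f$ be nonincreasing and let $g$ be a constant. If $\delta$ is consistent, then the stationary solutions of \eqref{micro} and \eqref{model} satisfy \eqref{M1} and \eqref{M2} with $C=C(M,f,g)$.
\end{theorem}

\begin{proof}
We first show that $\|KG\|\lesssim\|G\|$. Let $v=KG$, so that $B(v,v)\le\|G\|\,\|v\|$. By \eqref{flux}, $\|v\|_k\lesssim\|G\|+(1+P^{-1})\|\nabla v\|_k$. Hence
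$$
\|v\|^2\lesssim\|G\|^2+hP^{-1}(1+P)^2B(v,v),
$$
which suffices for $P\ge h$. For $P<h$ we use instead the bound $\|v\|^2\lesssim(1+NP)B(v,v)$, a consequence of \eqref{poin}.

The stationary solutions exist and are unique by monotonicity, and $|u|,|U|\le|g|$ by the maximum principle. We repeat the preceding proof without time derivatives. Now $G=\mathsf a\omega$ with $\mathsf a\le0$, and
$$
0\le B(\omega-\psi,\omega-\psi)=\langle\mathsf a\omega,\omega-\psi\rangle .
$$
Therefore $\|G\|\lesssim\|\psi\|\lesssim\eps$ and $\|\omega\|=\|\psi+KG\|\lesssim\eps$. Equation \eqref{last} reads $(K_\delta^{-1}-Df(U))\phi=\phi_0$ with $\|\phi_0\|_{L^1}\lesssim\eps^2$. Since $Df\le0$, the maximum principle gives $|\phi|\le K_\delta|\phi_0|\le\|\phi_0\|_{L^1}$. The other steps are unchanged.
\end{proof}

For $f=0$ the outlet concentration is the convolution of $g$ with the residence time distribution. Its Laplace transform at $\kappa$ is $\int(1+\kappa K)^{-1}1\,d\mu_+$. By \eqref{flux}, its mean is $1$ and its variance is $\mathrm{Var}=2\langle K1,1\rangle-1$. So \eqref{C2} has the following consequence.

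\begin{corollary}\label{Cvar}
If $\delta$ is consistent, then $\mathrm{Var}=\int_0^1\!\int_0^1\Phi(s,\tau)\,d\tau\,ds+\OO(\eps^2)$.
\end{corollary}

\section{Periodic packing}\label{S5}

Let $\Omega^\#$ be a Lipschitz domain that is periodic in $x_1$ and bounded in the other variables, with a periodicity cell $Y$ of unit volume. Let $b^\#$ be a periodic solenoidal field in $\Omega^\#$, tangent to the boundary, with unit flux and $|b^\#|\le M$. In addition to the assumptions of Sect.~\ref{S2}, suppose that $\Omega$ coincides with $\Omega^\#$ for $a_1<x_1<a_{N-1}$, that $Y_2,\dots,Y_{N-1}$ are consecutive cells, and that on these cells
\begin{equation}\label{beta}
\beta:=b-b^\#\quad\text{satisfies}\quad|\beta|\le Me^{-d_k/M}\ \ \text{in}\ Y_k,\qquad d_k:=\min\{k,N+1-k\}.
\end{equation}
The end pieces $Y_1$ and $Y_N$ are arbitrary; for instance, they may contain no grains. Condition \eqref{beta} lets the flow adjust to them.

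\subsection{Construction of approximation}

Extend $z$ from the packing to $\Omega^\#$ so that $\nabla z$ is periodic. The cell problem of dispersion theory \cite{Bre} is to find a periodic $\chi$ with $\int_Y\chi=0$ such that $Z:=z+\chi$ satisfies
\begin{equation}\label{cell}
b^\#\cdot\nabla Z-P^{-1}\Delta Z=1\ \ \text{in}\ \Omega^\#,\qquad\partial_nZ=0\ \ \text{on}\ \partial\Omega^\# .
\end{equation}
It is uniquely solvable, because $\Pi(b^\#\cdot\nabla z)=1$. Testing with $\chi$ gives $\|\chi\|_{H^1(Y)}\lesssim1+P$. The Taylor--Aris--Brenner coefficient is
\begin{equation}\label{TAB}
\delta:=\frac{hD}P,\qquad D:=\int_Y|\nabla Z|^2 .
\end{equation}
Since $\int_Yb^\#\cdot\nabla Z=1$, we have $1\lesssim D\lesssim(1+P)^2$. Every constant coefficient satisfies \eqref{C1}.

The periodic field $j:=\chi b^\#-P^{-1}\nabla Z$ is tangent to the boundary, and $\operatorname{div}j=1-b^\#\cdot\nabla z$. This divergence has zero cross-sectional means, so $\Pi(j\cdot\nabla z)$ is constant. Its value is
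$$
\int_Yj\cdot\nabla Z-\int_Yj\cdot\nabla\chi=\int_Y\chi\,b^\#\cdot\nabla Z-\frac DP+\int_Y(1-b^\#\cdot\nabla z)\chi=-\frac DP .
$$
Thus $\sigma^\#:=j\cdot\nabla z+D/P$ satisfies $\Pi\sigma^\#=0$ and $\|\sigma^\#\|_{L^2(Y)}\lesssim(1+P)^2/P$.

We approximate $Kr$ by
$$
W:=w(s)+h\chi\,q(s),
$$
where $w$ and $q$ are Lipschitz and $q=0$ on $I_1\cup I_N$. Then $\nabla W=hq\nabla Z+h(w'-q+h\chi q')\nabla z$. Test \eqref{cell} with $qv$ and use $\int\beta\cdot\nabla(\chi qv)=0$. For the residual $R(v):=B(W,v)-\langle r,v\rangle$ this gives
\begin{align}
R(v)={}&h\int\Big((w'-q)(b\cdot\nabla z-1)+hq'\sigma^\#\Big)v+\frac hP\int(w'-q+h\chi q')\,\nabla z\cdot\nabla v\notag
\\
&+h\int(w'-\delta q'-r)\,v+w(0)\int v\,d\mu_-\label{R}
\\
&+h\int q\,\big((\beta\cdot\nabla z)v-\chi\,\beta\cdot\nabla v\big).\notag
\end{align}
Estimate \eqref{zero} applies to $b\cdot\nabla z-1$, to $\sigma^\#$ and to $\beta\cdot\nabla z$. In both choices of $q$ below, $\sup|q|+\|q'\|_{L^1}\lesssim1$. As $\chi$ has zero mean on each cell, it follows that $|\langle h\chi q,\varphi\rangle|\lesssim h^2(1+P)\lesssim\eps^2$. Therefore
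\begin{equation}\label{dual}
\langle Kr,\varphi\rangle=\langle w,\varphi\rangle-R(u^*)+\OO(\eps^2).
\end{equation}

We also need some bounds for $p:=(K_\delta r)'=\delta^{-1}\int_s^1\Phi\,r\,d\tau$. We have $K_\delta r=F+\delta p$ and
$$
\delta p'=p-r=\int_s^1\Phi\,r'\,d\tau-\Phi(s,1)\,r(1).
$$
Consequently,
\begin{equation}\label{p}
|p|\le\min\{1,(1-s)/\delta\},\qquad\delta\sup|p'|+\|p'\|_{L^1}+\delta\|p''\|_{L^1}\lesssim1 .
\end{equation}

\subsection{Justification}

\begin{theorem}\label{T3}
For a periodic packing and $\eps\le\eps_0(M)$, the constant coefficient \eqref{TAB} is consistent. Hence the estimates of Theorems~\ref{T1} and \ref{T2} hold with this $\delta$, and
\begin{equation}\label{var}
\mathrm{Var}=2\delta-2\delta^2\big(1-e^{-1/\delta}\big)+\OO(\eps^2).
\end{equation}
\end{theorem}

\begin{proof}
We have to prove \eqref{C2}. Formula \eqref{var} then follows from Corollary~\ref{Cvar}.

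{\bf 1.} Let $P\ge P_0$. Then $\delta\lesssim\eps$. Take
$$
\zeta:=\min\{1,\ \eps^{-1}\operatorname{dist}(s,I_1\cup I_N)\},\qquad q:=\zeta r,\qquad w:=F+\delta q .
$$
By \eqref{p}, $\|w-K_\delta r\|_{L^1}=\delta\|\zeta r-p\|_{L^1}\lesssim\eps^2$. The second line of \eqref{R} vanishes. Let $\iota_k=0$ if $\zeta\equiv1$ on $I_k$, and $\iota_k=1$ otherwise. The latter happens for $\OO(P)$ indices at each end. On $I_k$,
$$
|q'|\lesssim1+\iota_k/\eps,\qquad|w'-q|\lesssim\eps+\iota_k,\qquad|q|\lesssim d_k/P .
$$
So $R$ has the majorant $Ch(\eps+\iota_k+d_ke^{-d_k/M})$. Lemma~\ref{Lfast}, applied to $u^*$, and the Cauchy--Schwarz inequality give
$$
|R(u^*)|\lesssim h\big(N\eps^2+P\eps+\sqrt P\,\eps\big)\lesssim\eps^2 .
$$
Now \eqref{C2} follows from \eqref{dual}.

{\bf 2.} From here on $P\le P_0$, so that $D\asymp1$ and $\delta\asymp h/P$. Let $\zeta(s)$ be the continuous function that vanishes on $I_1\cup I_N$, is linear on $I_2$ and $I_{N-1}$, and equals $1$ elsewhere. We first compare $Z$ with $H$. Testing the equation for $j$ with $\zeta v$, we find
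\begin{align*}
\int\nabla(z+\zeta\chi-DH)\cdot\nabla v={}&P\int\Big(\zeta\chi\,b^\#\cdot\nabla v+\big(h\zeta'\sigma^\#+\zeta(1-b^\#\cdot\nabla z)\big)v\Big)
\\
&+\int(1-\zeta+h\chi\zeta')\,\nabla z\cdot\nabla v
\\
&+D\Big(\bar v_{N-1}-\int v\,d\mu_+\Big)-D\Big(\bar v_2-\int v\,d\mu_-\Big).
\end{align*}
This functional has a majorant that is $\OO(1)$ for $d_k\le2$ and $\OO(P)$ otherwise. By Lemma~\ref{LSV}, $\|\nabla Z-D\nabla H\|_k\lesssim P+e^{-cd_k}$ for $d_k\ge3$. Put $\kappa_k:=-P\bar y_k^*/D$. By \eqref{adj}, $|\kappa_k|\lesssim h$ and
\begin{equation}\label{uZ}
\|\nabla u^*-\kappa_k\nabla Z\|_k\lesssim h\big(P+e^{-cd_k}\big),\qquad d_k\ge3 .
\end{equation}

{\bf 3.} Take $w:=K_\delta r$ and $q:=\zeta p$. By \eqref{dual} it suffices to show that $R(u^*)=\OO(h^2)$. The third line of \eqref{R} has the majorant $Che^{-d_k/M}$ and contributes $\OO(h^2)$. In the second line,
$$
w'-\delta q'-r=\delta\big((1-\zeta)p\big)',\qquad w(0)=\delta p(0),\qquad p(1)=0 .
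$$
Hence this line is the sum of a functional on $Y_1\cup Y_2$ and a functional on $Y_{N-1}\cup Y_N$, each of which vanishes on constants. Add to them the parts of the first line that come from these four pieces. By \eqref{poin} and \eqref{p}, at either end the result has the majorant $C(\delta\sup|p|+h)$, the supremum being taken over the two intervals at that end. At the outlet this majorant is $\OO(h)$, and $\|\nabla u^*\|_k\lesssim h$. At the inlet it is $\OO(h/P)$, but there $\|\nabla u^*\|_k\lesssim Ph$ by \eqref{adj}. So both ends contribute $\OO(h^2)$.

{\bf 4.} What remains is $\sum_{d_k\ge3}R_k(u^*)$, where
$$
R_k(v):=h^2\int_{Y_k}p'\big(\sigma^\#v+P^{-1}\chi\,\nabla z\cdot\nabla v\big).
$$
Let $n_k:=\sup_{I_k}|p'|$. Since $\delta\gtrsim h$, \eqref{p} gives $h\sum_kn_k\lesssim1$ and $\delta n_k\lesssim1$. By \eqref{zero} and \eqref{uZ},
$$
\sum_k|R_k(u^*-\kappa_kZ)|\lesssim\sum_k\big(h^3n_k+h^2\delta n_ke^{-cd_k}\big)\lesssim h^2 .
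$$
In $R_k(Z)$ the term $\sigma^\#z$ integrates to zero, and the two terms with $\chi\nabla Z\cdot\nabla z$ cancel:
$$
R_k(\kappa_kZ)=\kappa_kh^2\int_{Y_k}p'\Big(\chi^2\,b^\#\cdot\nabla z+\frac DP\,\chi\Big).
$$
As $\chi$ has zero mean, this is bounded by $C\big(h^3n_k+h^2\delta\int_{I_k}|p''|\,ds\big)$. By \eqref{p}, the sum over $k$ is $\OO(h^2)$.
\end{proof}

\subsection{Sharpness}

Consider an empty pipe $\Omega=(0,N)\times S$, where $S$ is a disc of unit area, with the Poiseuille flow $b=(V,0,0)$. Here $z=x_1$, $h=1/N$, and $V=2(1-\varrho^2)$, where $\varrho$ is the distance to the axis divided by the radius. Residence times for this flow without axial diffusion were studied in \cite{Hou}. We keep the axial diffusion.

\begin{proposition}\label{Psharp}
As $P\to\infty$ and $N/P\to\infty$, we have $\delta\sim\eps/(48\pi)$ and
$$
\mathrm{Var}=2\delta-(6+o(1))\,\delta^2 .
$$
Thus $\OO(\eps^2)$ cannot be replaced by $o(\eps^2)$ in \eqref{var}.
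\end{proposition}

\begin{proof}
{\bf 1.} Square brackets denote integrals over $S$. The function $\eta:=(2-V^2)/(32\pi)$ solves $-\Delta\eta=1-V$ in $S$, $\partial_n\eta=0$ on $\partial S$. Since $V$ is uniformly distributed on $(0,2)$,
$$
[V\eta]=0,\qquad[\eta]=\frac1{48\pi},\qquad[V\eta^2]=\frac1{768\pi^2}=3[\eta]^2 .
$$
Problem \eqref{cell} has the solution $\chi=P(\eta-[\eta])$. Hence $\delta=h(P^{-1}+P[\eta])$. Write $A=h(z+P^{-1}+P\eta+\theta)$. Then $\mathrm{Var}=2\delta+2h^2\int\theta$, and
\begin{equation}\label{theta}
B(\theta,v)=\Big[\big(P^{-1}(1-V)-PV\eta\big)v\Big]_{z=0}-P^{-1}[v]_{z=N}.
\end{equation}
Test functions of $z$ give $[V\theta]=P^{-1}[\partial_z\theta]$, so $\|\theta\|_k\lesssim\|\nabla\theta\|_k$. The test function $v=\eta$ gives
$$
\int(1-V)\theta=\int\nabla\eta\cdot\nabla\theta=-P^2[V\eta^2]-P[V\eta\theta]_{z=N}.
$$
Adding $\int V\theta$, we obtain
\begin{equation}\label{mean}
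\int\theta=-P^2[V\eta^2]-P[V\eta\theta]_{z=N}+P^{-1}\big([\theta]_{z=N}-[\theta]_{z=0}\big).
\end{equation}

{\bf 2.} Take $v=\rho\theta$ in \eqref{theta}, where $\rho=e^{\gamma(z-N)/P}$ and $\gamma\ge0$ is small. Put $\mathcal E:=P^{-1}\int\rho|\nabla\theta|^2+\int\rho\theta^2d\mu$. As in Lemma~\ref{Lfast}, the last term of \eqref{energy} is absorbed, and
$$
\mathcal E\lesssim\rho(0)\big(P\|\theta\|_{L^2(\mu_-)}+P^{-1}\|\nabla\theta\|_1\big)+P^{-1}\|\nabla\theta\|_N .
$$
Hence $\mathcal E\lesssim P^2e^{-\gamma N/P}+P^{-1}$. With a fixed $\gamma>0$, this shows that the second term in \eqref{mean} is $\OO(P^2e^{-cN/P}+P^{1/2})$. With $\gamma=0$ we get $\int|\nabla\theta|^2\lesssim P^3$, so the third term is $\OO(P^{1/2})$. Therefore $2h^2\int\theta=-(6+o(1))(hP[\eta])^2$.
\end{proof}

\section{Closing remarks}\label{S6}

{\bf 1.} The flux condition at the inlet matters at the order considered here. If it is replaced by $U(t,0)=g(t)$, the model with constant $\delta$ has the mean residence time $1-\delta(1-e^{-1/\delta})$, whereas the true value is $1$. For the pipe of Proposition~\ref{Psharp} this is an error of order $\eps$.

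\smallskip
{\bf 2.} The outlet condition is justified by \eqref{M1} and \eqref{M2}: with it, the model predicts the effluent and the averaged profile to second order. We do not claim that $U$ has this accuracy pointwise, or that the layer of $U$ at $s=1$ has the shape of the layer in the pores.

\smallskip
{\bf 3.} The results concern closed vessels and reactions in the fluid. The constants depend through $M$ on the width of the vessel relative to the pores. Reactions on the grain surfaces, diffusion through open ends, and estimates that are uniform in the width are not treated here.

\begin{thebibliography}{99}

\bibitem{AMP} G. Allaire, A. Mikeli\'c, A. Piatnitski, Homogenization approach to the dispersion theory for reactive transport through porous media, SIAM J. Math. Anal. 42 (2010), 125--144.

\bibitem{APP} G. Allaire, I. Pankratova, A. Piatnitski, Homogenization and concentration for a diffusion equation with large convection in a bounded domain, J. Funct. Anal. 262 (2012), 300--330.

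\bibitem{AR} G. Allaire, A.-L. Raphael, Homogenization of a convection--diffusion model with reaction in a porous medium, C. R. Math. Acad. Sci. Paris 344 (2007), 523--528.

\bibitem{Ari} R. Aris, On the dispersion of a solute in a fluid flowing through a tube, Proc. R. Soc. Lond. A 235 (1956), 67--77.

\bibitem{Bis} K.B. Bischoff, A note on boundary conditions for flow reactors, Chem. Eng. Sci. 16 (1961), 131--133.

\bibitem{Bre} H. Brenner, Dispersion resulting from flow through spatially periodic porous media, Philos. Trans. R. Soc. Lond. A 297 (1980), 81--133.

\bibitem{Cau} A.R. van Cauwenberghe, Further note on Danckwerts' boundary conditions for flow reactors, Chem. Eng. Sci. 21 (1966), 203--205.

\bibitem{CM} C. Choquet, A. Mikeli\'c, Laplace transform approach to the rigorous upscaling of the infinite adsorption rate reactive flow under dominant Peclet number through a pore, Appl. Anal. 87 (2008), 1373--1395.

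\bibitem{Dan} P.V. Danckwerts, Continuous flow systems. Distribution of residence times, Chem. Eng. Sci. 2 (1953), 1--13.

\bibitem{Gol} W.J. Golz, On the convection-dispersion equation for a finite domain: third-type boundaries as a necessary condition of the conservation law, arXiv:math/0410279.

\bibitem{GD} W.J. Golz, J.R. Dorroh, The convection-diffusion equation for a finite domain with time varying boundaries, Appl. Math. Lett. 14 (2001), 983--988.

\bibitem{Hou} J.E. Houseworth, Shear dispersion and residence time for laminar flow in capillary tubes, J. Fluid Mech. 142 (1984), 289--308.

\bibitem{Laa} E.Th. van der Laan, Notes on the diffusion-type model for the longitudinal mixing in flow, Chem. Eng. Sci. 7 (1958), 187--191.

\bibitem{Lan} I. Langmuir, The velocity of reactions in gases moving through heated vessels and the effect of convection and diffusion, J. Amer. Chem. Soc. 30 (1908), 1742--1754.

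\bibitem{LT} M. Liu, J.N. Tilton, Spatial distributions of mean age and higher moments in steady continuous flows, AIChE J. 56 (2010), 2561--2572.

\bibitem{MR} T. Mel'nyk, C. Rohde, Asymptotic expansion for convection-dominated transport in a thin graph-like junction, arXiv:2208.05812.

\bibitem{MDD} A. Mikeli\'c, V. Devigne, C.J. van Duijn, Rigorous upscaling of the reactive flow through a pore, under dominant Peclet and Damkohler numbers, SIAM J. Math. Anal. 38 (2006), 1262--1287.

\bibitem{OY} O.A. Oleinik, G.A. Yosifian, Boundary value problems for second order elliptic equations in unbounded domains and Saint-Venant's principle, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 269--290.

\bibitem{Ouh} E.M. Ouhabaz, Analysis of Heat Equations on Domains, Princeton University Press, 2005.

\bibitem{OZ} H. Owhadi, L. Zhang, Metric-based upscaling, Comm. Pure Appl. Math. 60 (2007), 675--723.

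\bibitem{PPP} G. Panasenko, I. Pankratova, A. Piatnitski, Homogenization of a convection--diffusion equation in a thin rod structure, in: Integral Methods in Science and Engineering, Vol. 1, Birkh\"auser, 2010, 279--290.

\bibitem{Pea} J.R.A. Pearson, A note on the ``Danckwerts'' boundary conditions for continuous flow reactors, Chem. Eng. Sci. 10 (1959), 281--284.

\bibitem{Rob} A.J. Roberts, Boundary conditions for approximate differential equations, J. Austral. Math. Soc. Ser. B 34 (1992), 54--80.

\bibitem{Smi} R. Smith, Entry and exit conditions for flow reactors, IMA J. Appl. Math. 41 (1988), 1--20.

\bibitem{Spa} D.B. Spalding, A note on mean residence-times in steady flows of arbitrary complexity, Chem. Eng. Sci. 9 (1958), 74--77.

\bibitem{Tay} G.I. Taylor, Dispersion of soluble matter in solvent flowing slowly through a tube, Proc. R. Soc. Lond. A 219 (1953), 186--203.

\bibitem{WW} J.F. Wehner, R.H. Wilhelm, Boundary conditions of flow reactor, Chem. Eng. Sci. 6 (1956), 89--93.

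\end{thebibliography}

\end{document}
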